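\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{coro}{Corollary}[theorem]
\newtheorem{lem}{Lemma}
\newtheorem*{theoremG}{Theorem G}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\GRH}{\mathrm{GRH}}
\newcommand{\NV}{\mathrm{NV}}
\newcommand{\LI}{\mathrm{LI}}

\begin{document}
\title{Races between sums of two squares when the bias vanishes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We compare the numbers of sums of two squares up to $x$ in two residue classes $a$ and $b$ modulo $q$. Under the Generalized Riemann Hypothesis, Gorodetsky proved that one class leads for almost all $x$ if a certain combination of central $L$-values is non-zero. We treat the remaining case, which includes every pair for which $a/b$ is a square. Under the same hypothesis, the difference then has exact order $\sqrt{x}/(\log x)^{3/2}$ in mean square. If the relevant non-real characters have no central zero, each class leads on a set of positive lower density and the race has no natural density, so Gorodetsky's condition is necessary as well as sufficient. These results assume neither simplicity nor linear independence of the zeros. With linear independence, we determine which orderings of any number of classes occur with positive logarithmic density.
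\end{abstract}

\section{Introduction and statement of results}

Let $\cS$ be the set of positive integers that are sums of two squares, and put
\[
S(x)=|\{n\le x: n\in\cS\}|,\qquad S(x;q,a)=|\{n\le x: n\in\cS,\ n\equiv a \bmod q\}|.
\]
We call a class $a \bmod q$ \emph{admissible} if $(a,q)=1$ and $a\equiv 1 \bmod (4,q)$. The admissible classes form a group $\cA$, and every element of $\cS$ coprime to $q$ lies in one of them.

Landau (1908) \cite{La} proved that $S(x)$ is asymptotic to a constant times $x/\sqrt{\log x}$. Prachar (1953) \cite{Pr} proved that $S(x;q,a)\sim S(x;q,b)$ for all $a,b\in\cA$. One may therefore ask about the sign of
\[
\Delta(x;q,a,b):=S(x;q,a)-S(x;q,b),
\]
and, more generally, about the orderings of several of the functions $S(x;q,a)$. For primes, these questions are known as Chebyshev's bias and the Shanks--R\'enyi race problem. Rubinstein and Sarnak \cite{RS} answered them conditionally in terms of the \emph{logarithmic density}
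\[
\delta(\mathcal U)=\lim_{X\to\infty}\frac1{\log X}\int_{\mathcal U\cap[2,X]}\frac{dx}{x}.
\]
We shall refer to three hypotheses on the Dirichlet $L$-functions modulo $[q,4]$, the least common multiple of $q$ and $4$:

1) the Generalized Riemann Hypothesis ($\GRH_q$): their non-trivial zeros lie on $\Re(s)=\frac12$;

2) Non-Vanishing ($\NV_q$): $L(\frac12,\chi)\ne0$ for every non-real $\chi \bmod [q,4]$;

3) Linear Independence ($\LI_q$): the non-negative ordinates of their non-trivial zeros, listed with multiplicity, are linearly independent over $\mathbb Q$.

\noindent Hypothesis 2) concerns finitely many numbers. It holds for $[q,4]\le72$ by the computations of Rumely \cite{Ru}.

Let $\chi_4$ be the non-principal character modulo $4$. Let $\cX$ consist of all non-principal characters modulo $q$ if $4\nmid q$, and of the even non-principal ones if $4\mid q$. Each non-trivial character of $\cA$ is the restriction of exactly one $\chi\in\cX$. Hence
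\begin{equation}\label{orth}
\Delta(x;q,a,b)=\frac1{|\cA|}\sum_{\chi\in\cX}\big(\overline\chi(a)-\overline\chi(b)\big)\Psi(x,\chi),
\qquad \Psi(x,\chi):=\sum_{n\le x,\ n\in\cS}\chi(n).
\end{equation}
We write
\[
F(s,\chi):=\sum_{n\in\cS}\frac{\chi(n)}{n^s},\qquad D(s,\chi):=L(s,\chi)L(s,\chi\chi_4).
\]
Under $\GRH_q$ we have $D(\frac12,\chi)\ge0$ for real $\chi\in\cX$, and we set
\[
B(a):=\sum_{\chi\in\cX\ \mathrm{real}}\chi(a)\Big(1-\frac{\chi(2)}{\sqrt2}\Big)^{-1/2}\sqrt{D(\tfrac12,\chi)}.
\]
Gorodetsky \cite[Theorem 1.1]{Go} found that sums of two squares are much more strongly biased than primes. His constant $C_{q,a,b}$ is a positive multiple of $B(a)-B(b)$.

\begin{theoremG}
Assume $\GRH_q$. If $a,b\in\cA$ and $B(a)>B(b)$, then $\Delta(x;q,a,b)>0$ on a set of natural density $1$.
\end{theoremG}

Theorem G gives no information when $B(a)=B(b)$. This happens whenever $a/b$ is a square modulo $q$, and so for about half of all pairs when $q$ is a large prime. The first examples are $1$ against $4$, and $2$ against $3$, modulo $5$. These are the races that we study.

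Such a race is decided by the branch points of $F(s,\chi)$ at the zeros of $D(s,\chi)$. Gorodetsky showed that the non-real zeros contribute $O(\sqrt x/(\log x)^{3/2})$ in mean square. The difficulty is the lower bound. Only the \emph{simple} zeros of the degree two function $D(s,\chi)$ contribute at this scale, and the contributions of different characters might cancel in \eqref{orth} at common zeros. We exclude this by finding simple zeros at which one prescribed character outweighs all the others.

We begin with an explicit formula. If $\rho=\frac12+i\gamma$ is a simple zero of $D(s,\chi)$, let
\[
c(\gamma,\chi):=-\frac1{2\sqrt\pi\,\rho}\lim_{u\to0^+}\frac{F(\rho+u,\chi)}{\sqrt u},
\]
and let $c(\gamma,\chi):=0$ for all other real $\gamma$. Put
\[
c(\gamma;a,b):=\frac1{|\cA|}\sum_{\chi\in\cX}\big(\overline\chi(a)-\overline\chi(b)\big)c(\gamma,\chi),
\qquad \|\varphi\|_Y:=\Big(\int_Y^{Y+1}|\varphi(y)|^2dy\Big)^{1/2}.
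\]

\begin{theorem}\label{thm-formula}
Assume $\GRH_q$, and let $a,b\in\cA$. The series $E(y;a,b):=\sum_\gamma c(\gamma;a,b)e^{i\gamma y}$ converges in the norm $\sup_Y\|\cdot\|_Y$. There is a constant $\kappa_q>0$ such that
\[
\Delta(x;q,a,b)=\kappa_q\big(B(a)-B(b)\big)\frac{\sqrt x}{(\log x)^{3/4}}
+\frac{\sqrt x}{(\log x)^{3/2}}\Big\{E(\log x;a,b)+\Sigma(\log x;a,b)\Big\},
\]
where $\|\Sigma(\,\cdot\,;a,b)\|_Y\to0$ as $Y\to\infty$.
\end{theorem}

Our main result is that the oscillating term never disappears.

\begin{theorem}\label{thm-main}
Assume $\GRH_q$, and let $a,b\in\cA$ be distinct. Then $c(\gamma;a,b)\ne0$ for infinitely many $\gamma$. In particular, if $B(a)=B(b)$, then
\[
\lim_{X\to\infty}\frac1{\log X}\int_2^X\bigg|\frac{(\log x)^{3/2}}{\sqrt x}\Delta(x;q,a,b)\bigg|^2\frac{dx}x=\sum_\gamma|c(\gamma;a,b)|^2,
\]
and this number is finite and positive.
\end{theorem}

\begin{coro}\label{cor-lead}
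Assume $\GRH_q$ and $\NV_q$. Let $a,b\in\cA$ be distinct, with $B(a)=B(b)$. For some $\eta>0$, each of the inequalities
\[
\Delta(x;q,a,b)>\frac{\eta\sqrt x}{(\log x)^{3/2}},\qquad \Delta(x;q,a,b)<-\frac{\eta\sqrt x}{(\log x)^{3/2}}
\]
holds on a set of positive lower natural density. For large $X$ there are $\gg\log X$ changes of sign up to $X$. The set $\{x:\Delta(x;q,a,b)>0\}$ has no natural density.
\end{coro}

Together with Theorem G, this gives a criterion that covers every two-way race.

\begin{coro}
Assume $\GRH_q$ and $\NV_q$, and let $a,b\in\cA$ be distinct. The set $\{x:\Delta(x;q,a,b)>0\}$ has a natural density if and only if $B(a)\ne B(b)$. It has density $1$ if and only if $B(a)>B(b)$.
\end{coro}

Under the hypotheses of Rubinstein and Sarnak we can treat any number of classes.

\begin{theorem}\label{thm-order}
Assume $\GRH_q$ and $\LI_q$, and let $a_1,\dots,a_r\in\cA$ be distinct. The set of $x$ with
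\[
S(x;q,a_1)>S(x;q,a_2)>\dots>S(x;q,a_r)
\]
has a logarithmic density. This density is positive if and only if $B(a_1)\ge B(a_2)\ge\dots\ge B(a_r)$. If $r=2$ and $B(a_1)=B(a_2)$, it equals $\frac12$.
\end{theorem}

\noindent\textbf{Remark 1.} For an odd prime $q$, exactly $(\frac{q-1}2)!^{\,2}$ orderings of the reduced classes have positive logarithmic density under these hypotheses. They are the ones that place every quadratic residue ahead of every non-residue. We do not know how to prove Theorem \ref{thm-order} without $\LI_q$. In Corollary \ref{cor-lead}, $\NV_q$ is used only to ensure that $c(0;a,b)=0$.

\medskip
The explicit formula also applies to Landau's theorem. Let $F(s)=\sum_{n\in\cS}n^{-s}$, continued as in Section \ref{sec-series}, and put
\[
S_0(x):=\frac1\pi\int_{2/5}^1\Im F(\sigma-i0)\,\frac{x^\sigma}{\sigma}\,d\sigma .
\]
With a main term of this type, the error is known to be $O(x^{1/2+\epsilon})$ under $\GRH_1$; see \cite[Appendix B]{GR} and \cite[Theorem 2.1]{DDNS}. For oscillation theorems see \cite{Ra}, and for mean square results on the corresponding errors for almost primes see \cite{Be}.

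\begin{theorem}\label{thm-Landau}
Assume the Riemann Hypothesis for $\zeta(s)$ and $L(s,\chi_4)$. Then the limit
\[
\lim_{X\to\infty}\frac1{\log X}\int_2^X\bigg|\frac{(\log x)^{3/2}}{\sqrt x}\big(S(x)-S_0(x)\big)\bigg|^2\frac{dx}x
\]
exists, and is finite and positive.
\end{theorem}

\noindent\textbf{Remark 2.} The contour in Section \ref{sec-contour} is that of Meng \cite{Me}, as adapted to sums of two squares in \cite{Go}. Theorem \ref{thm-formula} refines the upper bound in \cite{Go}, and most of the new work is in Section \ref{sec-simple}. There we use a variant of an identity of Conrey and Ghosh \cite{CG}, which Booker \cite{Bo} developed further. As Conrey, Ghosh and Gonek \cite{CGG} did for quadratic fields, we sum over the zeros of just one factor of the degree two function. The weight that we insert is a resonator in the sense of Soundararajan \cite{So}. Making one Euler product dominate a linear combination is an idea of Bombieri and Hejhal \cite{BH}. Kaczorowski \cite{Ka} used almost periodicity to obtain positive lower densities in prime races.

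\section{The associated Dirichlet series and origin of the oscillation}\label{sec-series}

From now on we assume $\GRH_q$, and implied constants may depend on $q$. We write $s=\sigma+it$ and $\tau=|t|+4$. At a zero $\rho=\frac12+i\gamma$ we write $\tau=|\gamma|+4$. Sums over zeros run over distinct non-trivial zeros. Each of our $L$-functions has $O(\log\tau)$ zeros with $|\gamma-t|\le1$.

\subsection{Formula for $F(s,\chi)$}

For any $\chi \bmod q$ and $\sigma>1$, we have
\[
F(s,\chi)=\prod_{p\not\equiv3\,(4)}\Big(1-\frac{\chi(p)}{p^s}\Big)^{-1}\prod_{p\equiv3\,(4)}\Big(1-\frac{\chi^2(p)}{p^{2s}}\Big)^{-1}.
\]
Comparing Euler factors, as in \cite{Go}, we find that
\begin{equation}\label{factor}
F(s,\chi)=D(s,\chi)^{1/2}\,Q(s,\chi)^{1/4}\,G(s,\chi),\qquad Q(s,\chi):=\frac{L(2s,\chi^2)}{L(2s,\chi^2\chi_4)},
\end{equation}
where
\[
G(s,\chi):=\Big(1-\frac{\chi(2)}{2^s}\Big)^{-1/2}\Big(1-\frac{\chi^2(2)}{4^s}\Big)^{1/4}\prod_{p\equiv3\,(4)}\Big(1-\frac{\chi^4(p)}{p^{4s}}\Big)^{-1/4}.
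\]
In the half-plane $\sigma>\frac13$, the function $G$ is holomorphic and $|G|\asymp1$. The character $\chi^2\chi_4$ is odd, hence non-principal. So $Q$ has no zero or pole there, except for a simple pole at $\frac12$ when $\chi$ is real.

We cut this half-plane horizontally to the left from $s=1$ and from each zero of $D(s,\chi)$. What remains is simply connected, and \eqref{factor} continues $F(s,\chi)$ to it. The boundary values on a cut are denoted by $F(s\pm i0,\chi)$.

\begin{lem}\label{lem-bounds}
We have $F(s,\chi)\ll\tau^{1/9}$ when $\frac25\le\sigma\le2$ and $s$ is at distance at least $\frac1{20}$ from $\frac12$ and $1$. If $\rho\ne\frac12$ is a zero of $D(s,\chi)$, then
\begin{equation}\label{F-cut}
F(\rho-u\pm i0,\chi)\ll u^{1/2}\tau^{1/9}\qquad(0<u\le\tfrac1{10}),
\end{equation}
\begin{equation}\label{c-size}
\frac{|D'(\rho,\chi)|}{\log\log\tau}\ll|\rho\,c(\gamma,\chi)|^2\ll|D'(\rho,\chi)|\log\log\tau .
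\end{equation}
\end{lem}

\begin{proof}
We use Littlewood's conditional bounds (see \cite[Section 13.2]{MV} and its exercises). Away from the pole, they give $L(s,\psi)\ll\tau^{\max(0,1/2-\sigma)+\epsilon}$ for $\sigma\ge\frac13$, $1/L(s,\psi)\ll\tau^\epsilon$ for $\sigma\ge\frac23$, and $|L(1+it,\psi)|^{\pm1}\ll\log\log\tau$.

Thus, for $\sigma\ge\frac25$ and away from $\frac12$ and $1$, we have $Q\ll\tau^\epsilon$ and $D\ll\tau^{1/5+\epsilon}$. Cauchy's estimate gives $D'\ll\tau^{1/5+\epsilon}$. The first assertion follows from \eqref{factor}. So does \eqref{F-cut}, because $D(\rho-u,\chi)\ll u\tau^{1/5+\epsilon}$. Finally,
\[
4\pi|\rho\,c(\gamma,\chi)|^2=|D'(\rho,\chi)|\,|Q(\rho,\chi)|^{1/2}|G(\rho,\chi)|^2,
\]
both sides being $0$ at a multiple zero. This gives \eqref{c-size}.
\end{proof}

\subsection{Origin of the oscillation}

This subsection is informal and is not used in the proofs. A singularity $(s-\rho)^\nu$ of $F(s,\chi)$ on the critical line contributes a term of size $\sqrt x/(\log x)^{1+\nu}$. For a real character with non-zero central value, the point $\frac12$ has $\nu=-\frac14$, and this is the bias in Theorem G. A non-real zero of order $m$ has $\nu=m/2$. So a double zero contributes nothing, and a triple zero loses a factor $\log x$ against a simple one. For primes, by contrast, zeros of all orders contribute at the same scale.

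By \eqref{c-size}, the weight of a zero is essentially $|D'(\rho,\chi)|^{1/2}/|\rho|$. The derivative tends to be large when $\chi(p)p^{-i\gamma}$ is near $1$ for many small primes $p\equiv1 \bmod 4$. Those same conditions do not favour any other character of $\cX$. We can therefore separate the characters by size, without deciding which zeros they share.

\section{Representation by contour integrals}\label{sec-contour}

For a zero $\rho\ne\frac12$ of $D(s,\chi)$ and $0<u\le\frac1{10}$, define
\[
J_\gamma(u):=\frac{F(\rho-u-i0,\chi)-F(\rho-u+i0,\chi)}{2\pi i\,(\rho-u)}.
\]
By \eqref{F-cut},
\begin{equation}\label{J-bound}
J_\gamma(u)\ll u^{1/2}\tau^{-8/9}.
\end{equation}
For the real cut, define
\[
I_0(x,\chi):=\frac1{2\pi i}\int_{2/5}^1\big(F(\sigma-i0,\chi)-F(\sigma+i0,\chi)\big)\frac{x^\sigma}\sigma\,d\sigma .
\]

\begin{lem}\label{lem-contour}
Let $Y$ be large. Choose $T\in[e^{3Y/4},e^{3Y/4}+1]$ so that neither $T$ nor $-T$ is the ordinate of a zero of $D(s,\chi)$. For $e^Y\le x\le e^{Y+1}$,
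\[
\Psi(x,\chi)=I_0(x,\chi)+\sum_{0<|\gamma|\le T}x^\rho\int_0^{1/10}J_\gamma(u)x^{-u}du+O(x^{29/60}).
\]
\end{lem}

\begin{proof}
With $\sigma_0=1+1/\log x$, Perron's formula gives
\[
\Psi(x,\chi)=\frac1{2\pi i}\int_{\sigma_0-iT}^{\sigma_0+iT}F(s,\chi)\frac{x^s}s\,ds+O(x^{1/4}\log x).
\]
Move the path to $\sigma=\frac25$, passing round each cut by a truncated Hankel contour. Every singularity has exponent at least $-\frac12$, so the small circles contribute nothing as their radii tend to $0$. The two sides of the cuts give the stated terms. By Lemma \ref{lem-bounds}, the segments at height $\pm T$ contribute $O(xT^{-8/9})=O(x^{1/3})$, and the line $\sigma=\frac25$ contributes $O(x^{2/5}T^{1/9})=O(x^{29/60})$.
\end{proof}

\section{Proof of the main results}

We deduce Theorems \ref{thm-formula}, \ref{thm-main} and \ref{thm-Landau} and Corollary \ref{cor-lead} from three lemmas. The first evaluates the real cut, and is proved in Section \ref{sec-bias}.

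\begin{lem}\label{lem-bias}
There is a constant $\kappa>0$, depending only on $q$, such that for real $\chi\in\cX$,
\[
I_0(x,\chi)=\kappa\Big(1-\frac{\chi(2)}{\sqrt2}\Big)^{-1/2}\sqrt{D(\tfrac12,\chi)}\,\frac{\sqrt x}{(\log x)^{3/4}}+O\Big(\frac{\sqrt x}{(\log x)^{7/4}}\Big)
\]
and $c(0,\chi)=0$. For non-real $\chi\in\cX$,
\[
I_0(x,\chi)=c(0,\chi)\frac{\sqrt x}{(\log x)^{3/2}}+O\Big(\frac{\sqrt x}{(\log x)^2}\Big).
\]
\end{lem}

The second, proved in Section \ref{sec-average}, handles the other cuts.

\begin{lem}\label{lem-average}
For every $\chi \bmod q$, the series $E^*(y,\chi):=\sum_{\gamma\ne0}c(\gamma,\chi)e^{i\gamma y}$ converges in the norm $\sup_Y\|\cdot\|_Y$, and
\[
\lim_{Y\to\infty}\Big\|y^{3/2}e^{-y/2}\big(\Psi(e^y,\chi)-I_0(e^y,\chi)\big)-E^*(y,\chi)\Big\|_Y=0 .
\]
\end{lem}

The third is the key lemma. Its proof is in Section \ref{sec-simple}.

\begin{lem}\label{lem-dominant}
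Let $\chi\in\cX$ and $A>0$. There are infinitely many zeros $\rho$ of $L(s,\chi)$ with
\[
|D'(\rho,\chi)|>(\log\tau)^A\Big(1+\sum_{\chi'\in\cX,\ \chi'\ne\chi}|D'(\rho,\chi')|\Big).
\]
\end{lem}

\begin{proof}[Proof of Theorem \ref{thm-formula}]
Insert Lemmas \ref{lem-bias} and \ref{lem-average} into \eqref{orth}, and take $\kappa_q=\kappa/|\cA|$.
\end{proof}

If a series $\varphi(y)=\sum c_\gamma e^{i\gamma y}$ converges in $\sup_Y\|\cdot\|_Y$, then approximation by its partial sums gives
\begin{equation}\label{Parseval}
\lim_{Y\to\infty}\frac1Y\int_0^Y\varphi(y)e^{-i\gamma y}dy=c_\gamma,\qquad
\lim_{Y\to\infty}\frac1Y\int_0^Y|\varphi(y)|^2dy=\sum_\gamma|c_\gamma|^2<\infty .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Choose $\chi\in\cX$ with $\chi(a)\ne\chi(b)$, and let $\rho\ne\frac12$ run through the zeros given by Lemma \ref{lem-dominant} with $A=1$. These are simple zeros of $D(s,\chi)$, and $c(\gamma,\chi)\ne0$ by \eqref{c-size}. For $\chi'\ne\chi$, either $c(\gamma,\chi')=0$, or \eqref{c-size} gives
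\[
\Big|\frac{c(\gamma,\chi')}{c(\gamma,\chi)}\Big|^2\ll\frac{(\log\log\tau)^2}{\log\tau}.
\]
Hence $|\cA|\,c(\gamma;a,b)=(\overline\chi(a)-\overline\chi(b)+o(1))\,c(\gamma,\chi)$ along this sequence, which is non-zero for large $|\gamma|$. The mean square formula follows from Theorem \ref{thm-formula} and \eqref{Parseval}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-lead}]
Write $E(y)=E(y;a,b)$. It is real, since $c(-\gamma,\overline\chi)=\overline{c(\gamma,\chi)}$. Its mean value $c(0;a,b)$ is $0$, by $\NV_q$ and Lemma \ref{lem-bias}. If $E\ge0$ or $E\le0$ almost everywhere, then $|E|$ would have mean $0$. All the coefficients would then vanish by \eqref{Parseval}, contrary to Theorem \ref{thm-main}. So there is $\eta>0$ such that $\{E>2\eta\}$ and $\{E<-2\eta\}$ both have positive measure.

By the Lebesgue density theorem, there is an interval $I$ of length $|I|\le1$ on which $E>2\eta$ outside a set of measure $|I|/100$. Trigonometric polynomials are almost periodic, and they approximate $E$ in $\sup_Y\|\cdot\|_Y$. Hence, for each $\epsilon>0$, every sufficiently long interval contains a number $v$ with
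\[
\sup_Y\|E(\cdot+v)-E\|_Y<\epsilon .
\]
Fix $\epsilon$ small in terms of $\eta$ and $|I|$. For all large such $v$, Theorem \ref{thm-formula} and Chebyshev's inequality show that $y^{3/2}e^{-y/2}\Delta(e^y;q,a,b)>\eta$ on $I+v$, outside a set of measure $|I|/50$.

Thus there is $C>1$ such that, for all large $X$, the interval $[X,CX]$ contains an interval $[x_1,e^{|I|}x_1]$ on at least nine tenths of which the first inequality of the corollary holds. The same argument applies to the second inequality. This proves the assertions on lower densities and sign changes.

If $\{\Delta>0\}$ had a natural density, its proportion in intervals of a fixed ratio would tend to that density. The density would then be at least $\frac9{10}$ and at most $\frac1{10}$, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-Landau}]
Take $q=1$ and the trivial character $\chi$, so that $I_0(x,\chi)=S_0(x)$. By Lemma \ref{lem-average} and \eqref{Parseval}, the limit exists and equals $\sum_{\gamma\ne0}|c(\gamma,\chi)|^2<\infty$. It is positive by \eqref{c-size}, since $\zeta(s)L(s,\chi_4)$ has infinitely many simple non-trivial zeros \cite{CGG}.
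\end{proof}

\section{The term from the central point}\label{sec-bias}

\begin{proof}[Proof of Lemma \ref{lem-bias}]
For $\chi\in\cX$, the function $D(s,\chi)$ is entire, so $F(s,\chi)$ has no jump across $(\frac12,1]$. Let $m\ge0$ be the order of $D(s,\chi)$ at $\frac12$. By \eqref{factor},
\[
F(s,\chi)=(s-\tfrac12)^\nu F_0(s),
\]
where $F_0$ is holomorphic near $[\frac25,\frac12]$. Here $\nu=\frac m2-\frac14$ for real $\chi$, and $\nu=\frac m2$ otherwise. Therefore
\begin{align*}
I_0(x,\chi)&=-\frac{\sin\pi\nu}\pi\sqrt x\int_0^{1/10}u^\nu\,\frac{F_0(\frac12-u)}{\frac12-u}\,x^{-u}du\\
&=-\frac{2\Gamma(\nu+1)\sin\pi\nu}\pi\,F_0(\tfrac12)\frac{\sqrt x}{(\log x)^{\nu+1}}+O\Big(\frac{\sqrt x}{(\log x)^{\nu+2}}\Big).
\end{align*}

Suppose that $\chi$ is not real. If $m=0$, then $I_0=0$. If $m=1$, the leading coefficient is $-F_0(\frac12)/\sqrt\pi=c(0,\chi)$. If $m\ge2$, then $I_0\ll\sqrt x/(\log x)^2$.

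Suppose that $\chi$ is real. Real primitive characters have root number $1$, so $m$ is even and $c(0,\chi)=0$. If $m\ge2$, then $I_0\ll\sqrt x/(\log x)^{7/4}$. If $m=0$, then $\nu=-\frac14$. Since $\chi^2$ is principal, \eqref{factor} shows that $F_0(\frac12)$ equals $(1-\chi(2)/\sqrt2)^{-1/2}D(\frac12,\chi)^{1/2}$ times a positive number depending only on $q$.
\end{proof}

\section{Mean square of the terms from the zeros}\label{sec-average}

\begin{proof}[Proof of Lemma \ref{lem-average}]
The indicator function of $[Y,Y+1]$ is at most $8\sin^2(\frac{y-Y}2)/(y-Y)^2$. The Fourier transform of this function is bounded and supported in $[-1,1]$. Hence, for any numbers $|z_\gamma|\le\tau^{-8/9}$ and any $T>T_0\ge1$,
\begin{equation}\label{tail}
\Big\|\sum_{T_0<|\gamma|\le T}z_\gamma e^{i\gamma y}\Big\|_Y^2
\ll\sum_{\substack{|\gamma|,|\gamma'|>T_0\\|\gamma-\gamma'|\le1}}|z_\gamma z_{\gamma'}|
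\ll\sum_{|\gamma|>T_0}\frac{\log\tau}{\tau^{16/9}}\ll T_0^{-1/2},
\end{equation}
uniformly in $Y$.

At a simple zero, $F(s,\chi)$ is $(s-\rho)^{1/2}$ times a holomorphic function. At a multiple zero, it is $O_\rho(|s-\rho|)$. In both cases $u^{-1/2}J_\gamma(u)\to2c(\gamma,\chi)/\sqrt\pi$ as $u\to0^+$. So $c(\gamma,\chi)\ll\tau^{-8/9}$ by \eqref{J-bound}, and \eqref{tail} proves the convergence of $E^*$. Substituting $u=v/y$ and using dominated convergence, we also get
\begin{equation}\label{one-zero}
\lim_{y\to\infty}y^{3/2}\int_0^{1/10}J_\gamma(u)e^{-uy}du=c(\gamma,\chi)
\end{equation}
for each fixed $\gamma\ne0$.

Now take $T$ as in Lemma \ref{lem-contour}. By Minkowski's inequality, \eqref{J-bound} and \eqref{tail},
\[
\Big\|y^{3/2}\int_0^{1/10}e^{-uy}\sum_{T_0<|\gamma|\le T}J_\gamma(u)e^{i\gamma y}du\Big\|_Y
\ll Y^{3/2}\int_0^\infty e^{-uY}u^{1/2}T_0^{-1/4}du\ll T_0^{-1/4}.
\]
Apply \eqref{one-zero} to the finitely many zeros with $0<|\gamma|\le T_0$. By Lemma \ref{lem-contour}, the upper limit of the norm in the lemma is $O(T_0^{-1/4})$. We finish by letting $T_0\to\infty$.
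\end{proof}

\section{The logarithmic densities}

To prove Theorem \ref{thm-order} we need one more fact about the coefficients. It is proved in Section \ref{sec-finish}.

\begin{lem}\label{lem-diverge}
For each $\chi\in\cX$, we have $\sum_{\gamma>0}|c(\gamma,\chi)|=\infty$.
\end{lem}

\begin{proof}[Proof of Theorem \ref{thm-order}]
The characters $\chi$ and $\chi\chi_4$, for $\chi\in\cX$, are induced by $2|\cX|$ distinct primitive characters. So $\LI_q$ implies that every $c(0,\chi)$ is $0$, and that the positive ordinates of the zeros of all the $D(s,\chi)$ are linearly independent. We have $E(y;a,b)=E_a(y)-E_b(y)$, where
\[
E_a(y):=\frac2{|\cA|}\Re\sum_{\chi\in\cX}\overline\chi(a)\sum_{\gamma>0}c(\gamma,\chi)e^{i\gamma y}.
\]
As in \cite{RS}, apply the Kronecker--Weyl theorem to the partial sums, and bound the tails by \eqref{tail}. It follows that $(E_a(y))_{a\in\cA}$ has a limiting distribution, namely the law of
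\[
Z_a:=\frac2{|\cA|}\Re\sum_{\chi\in\cX}\overline\chi(a)Z(\chi),\qquad Z(\chi):=\sum_{\gamma>0}|c(\gamma,\chi)|\,e^{i\theta_\gamma}.
\]
Here the $\theta_\gamma$ are independent and uniform on $[0,2\pi]$.

For $a\ne b$, the variable $Z_a-Z_b$ is symmetric. It has an independent summand with a continuous distribution, so it has no atoms. By Theorem \ref{thm-formula}, the inequality $\Delta(x;q,a,b)>0$ has logarithmic density $1$ if $B(a)>B(b)$, and $0$ if $B(a)<B(b)$. Hence the density in the theorem is $0$ unless $B(a_1)\ge\dots\ge B(a_r)$. In that case it equals
\begin{equation}\label{prob}
\mathbb P\big(Z_{a_j}>Z_{a_{j+1}}\text{ for every $j$ with }B(a_j)=B(a_{j+1})\big).
\end{equation}
This is $\frac12$ when $r=2$ and $B(a_1)=B(a_2)$.

It remains to show that \eqref{prob} is positive. A finite sum $\sum r_je^{i\theta_j}$ with $0\le r_j\le\frac12\sum_k r_k$ takes every value of modulus at most $\sum r_j$. By Lemma \ref{lem-diverge}, any given complex number therefore lies in the support of all sufficiently long partial sums of $Z(\chi)$. The remaining tail is independent of the partial sum, and its variance tends to $0$. So $Z(\chi)$ has support $\mathbb C$.

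The variables $Z(\chi)$ are independent. By Fourier inversion on $\cA$, the support of $(Z_a)$ is the whole space of real vectors with sum $0$. The conditions in \eqref{prob} define a non-empty open subset of this space.
\end{proof}

\section{The supply of simple zeros and proof of Lemmas \ref{lem-dominant} and \ref{lem-diverge}}\label{sec-simple}

Fix $\chi\in\cX$. Let $\chi_1$ and $\chi_2$ be the primitive characters inducing $\chi$ and $\chi\chi_4$. They are non-principal and of opposite parity. Denote their conductors by $q_1$ and $q_2$, and put $N=q_1q_2$. Then $4\mid N$, and $\chi_2(n)=\chi_1(n)\chi_4(n)$ for $(n,N)=1$. Write
\[
L_j(s):=L(s,\chi_j),\qquad D_1(s):=L_1(s)L_2(s)=\sum_{n\ge1}\frac{\lambda(n)}{n^s}.
\]
In this section $\rho$ runs over the zeros of $L_1$. The functions $D_1(s)$ and $D(s,\chi)$ differ by finitely many Euler factors, so $|D_1'(\rho)|\asymp|D'(\rho,\chi)|$.

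Fix a prime $\ell\equiv3 \bmod 4$ with $\ell\nmid q$. Let $T$ be large, and put $P:=(\log T)^{1/3}$. Let $\cP_0$ be the set of primes $p\le P$ with $p\equiv1 \bmod 4$ and $p\nmid q$, and put $K_0:=N\ell\prod_{p\in\cP_0}p\le e^P$.

We do not assume the Riemann Hypothesis modulo $K_0$. By the classical zero-free region \cite[Chapter 14]{Da}, the product $\prod_{\psi \bmod K_0}L(s,\psi)$ has at most one zero in
\begin{equation}\label{zero-free}
\sigma>1-\frac{c_0}{\log(K_0\tau)},
\end{equation}
where $c_0>0$ is absolute, and such a zero is real. For large $T$ it cannot belong to any of the finitely many characters of conductor dividing $N\ell$. If it exists, we delete from $\cP_0$ one prime dividing the conductor of its character. Call the resulting set $\cP$, and put $\Pi:=\prod_{p\in\cP}p$. Then no $L$-function of modulus dividing $N\ell\Pi$ vanishes in \eqref{zero-free}.

\subsection{A formula for the sum over simple zeros}

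Consider
\[
H(s):=D_1(s)\Big(\frac{L_1'}{L_1}\Big)'(s)=\sum_{n\ge1}\frac{\beta(n)}{n^s},\qquad\beta=\lambda*(\chi_1\Lambda\log).
\]
At each $\rho$ it has at most a simple pole, with residue $-D_1'(\rho)$. Since $\Lambda$ is supported on prime powers,
\begin{equation}\label{Leibniz}
\beta(mn)=\beta(m)\lambda(n)+\lambda(m)\beta(n)\qquad\text{if }(m,n)=1 .
\end{equation}
With $e(z)=e^{2\pi iz}$, define for $\Im z>0$ and $\alpha>0$
\[
f(z):=\sum_{n\ge1}\beta(n)e(nz),\qquad g(\alpha):=\sqrt\alpha\,f(\alpha e^{i/T}).
\]
For $s=\frac12+it$, put $w(t):=(2\pi)^{-s}\Gamma(s)e^{i(\pi/2-1/T)s}$. Since $|\Gamma(\frac12+it)|^2=\pi/\cosh\pi t$, we have
\begin{equation}\label{w-bound}
|w(t)|\le e^{-|t|/T}\quad(t\in\mathbb R),\qquad|w(t)|\le e^{-t}\quad(t\ge0).
\end{equation}

\begin{lem}\label{lem-CG}
There is a constant $\varepsilon$ with $|\varepsilon|=1$ such that, uniformly for $\alpha>0$,
\[
\sum_\rho D_1'(\rho)w(\gamma)\alpha^{-i\gamma}=-g(\alpha)+i\varepsilon e^{-i/T}\,\overline{g\Big(\frac1{N\alpha}\Big)}+O(T^{1/2}).
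\]
\end{lem}

\begin{proof}
Let $z=\alpha e^{i/T}$. The function $H$ is holomorphic and of polynomial growth for $\sigma\ge\frac34$, so
\[
f(z)=\frac1{2\pi i}\int_{(3/4)}\Gamma(s)H(s)(-2\pi iz)^{-s}ds .
\]
Move the line to $\sigma=\frac14$, crossing the strip at heights at distance $\gg1/\log\tau$ from all ordinates. At such heights $H$ has polynomial growth, and the other factors decay exponentially. The residues sum to $-\alpha^{-1/2}\sum_\rho D_1'(\rho)w(\gamma)\alpha^{-i\gamma}$.

Write $\overline D_1(s)=\overline{D_1(\overline s)}$, and similarly for $H$ and $L_1$. As $\chi_1$ and $\chi_2$ have opposite parity, the duplication formula gives
\[
(2\pi)^{-s}\Gamma(s)D_1(s)=\varepsilon N^{1/2-s}(2\pi)^{s-1}\Gamma(1-s)\overline D_1(1-s).
\]
Differentiating the logarithm of the functional equation of $L_1$ twice, we get
\[
\big(L_1'/L_1\big)'(s)=\big(\overline L_1'/\overline L_1\big)'(1-s)+\xi(s).
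\]
Here $\xi$ is a combination of two trigamma functions. It is holomorphic and $O(1/\tau)$ for $\frac14\le\sigma\le\frac12$. Therefore
\[
(2\pi)^{-s}\Gamma(s)H(s)=\varepsilon N^{1/2-s}(2\pi)^{s-1}\Gamma(1-s)\overline H(1-s)+(2\pi)^{-s}\Gamma(s)D_1(s)\xi(s).
\]
After the substitution $s\mapsto1-s$, the first term on the right contributes
\[
\frac{\varepsilon}{-iz\sqrt N}\sum_{n\ge1}\overline{\beta(n)}\,e\Big(-\frac n{Nz}\Big)=\alpha^{-1/2}\,i\varepsilon e^{-i/T}\,\overline{g\Big(\frac1{N\alpha}\Big)}
\]
to the integral on $\sigma=\frac14$. For the second term we move to $\sigma=\frac12$, where $D_1\ll\tau^{1/2}$. By \eqref{w-bound}, it contributes $\ll\alpha^{-1/2}\int\tau^{-1/2}e^{-|t|/T}dt\ll\alpha^{-1/2}T^{1/2}$. Multiplying by $\sqrt\alpha$ gives the lemma.
\end{proof}

\subsection{Additive twists}

\begin{lem}\label{lem-twist}
There are constants $A_1\ne0$ and $A_2$, depending only on $\chi$, such that for $j=1,2$ and all positive integers $h,k$ with $hk\mid\ell\Pi$,
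\[
g\Big(\frac h{q_jk}\Big)=\frac{\sqrt{q_j}}{4\pi}\cdot\frac{T\log^2T}{\sqrt{hk}}\,\overline\chi_1(h)\chi_1(k)\chi_4(k)\Big(A_j+O\Big(\frac P{\log T}\Big)\Big).
\]
\end{lem}

\begin{proof}
Put $\alpha=h/(q_jk)$ and $K=Nk$. The numbers $h$, $k$, $N$ are pairwise coprime, and $k$ is squarefree. Define $X$ by $1/X=-2\pi i\alpha(e^{i/T}-1)$. Then $X=\frac T{2\pi\alpha}(1+O(1/T))$ and $\log X=\log T+O(P)$. We have
\begin{equation}\label{Mellin}
f(\alpha e^{i/T})=\frac1{2\pi i}\int_{(1+1/\log T)}\Gamma(s)X^sH(s;\alpha)\,ds,\qquad H(s;\alpha):=\sum_{n\ge1}\frac{\beta(n)e(n\alpha)}{n^s}.
\end{equation}

For $(n,K)=1$ we have $e(mn\alpha)=\sum_{\psi \bmod K}\theta_\psi(m)\psi(n)$, where
\[
\theta_\psi(m):=\frac1{\phi(K)}\sum_{\substack{u \bmod K\\(u,K)=1}}\overline\psi(u)e(mu\alpha).
\]
Split each integer into a part dividing $K^\infty$ and a part coprime to $K$. By \eqref{Leibniz},
\begin{equation}\label{decomp}
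H(s;\alpha)=\sum_{\psi \bmod K}L(s,\chi_1\psi)L(s,\chi_2\psi)\Big\{U_\psi(s)\Big(\frac{L'}L\Big)'(s,\chi_1\psi)+V_\psi(s)\Big\},
\end{equation}
where
\[
U_\psi(s):=\sum_{m\mid K^\infty}\frac{\lambda(m)\theta_\psi(m)}{m^s},\qquad V_\psi(s):=\sum_{m\mid K^\infty}\frac{\beta(m)\theta_\psi(m)}{m^s}.
\]
For $\sigma\ge\frac12$, both series are $\ll\sum_{m\mid K^\infty}m^{-1/4}\ll K$.

In \eqref{Mellin}, move the part $|t|\le\log T$ of the path to $\sigma=1-c_1/P$, with $c_1>0$ small. By \eqref{zero-free}, the new segments are at distance $\gg1/P$ from all zeros and from $s=1$. So each $L$ and $(L'/L)'$ in \eqref{decomp} is $O(\log^2T)$ on the whole path. Also $\Gamma(s)X^s\ll|X|^\sigma e^{-|t|}$. Since $\log T=P^3$ and $K\le e^P$, the new path contributes $O(Te^{-c_2P^2})$ for some $c_2>0$. This is absorbed by the error term in the lemma.

We are left with the residue at $s=1$. It comes only from the two characters $\psi$ induced by $\overline\chi_i$, $i=1,2$. Take such a $\psi$, and write $m=m_0m_1$ with $m_0\mid N^\infty$ and $m_1\mid k^\infty$. The Chinese remainder theorem gives
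\[
\theta_\psi(m)=\overline\chi_i(hm_1)\chi_i(k)\,\vartheta_{ij}(m_0)\prod_{p\mid k,\ p\nmid m_1}\frac{-1}{p-1},\qquad
\vartheta_{ij}(m_0):=\frac1{\phi(N)}\sum_{\substack{u \bmod N\\(u,N)=1}}\chi_i(u)e\Big(\frac{m_0u}{q_j}\Big).
\]
Let a subscript $N$ indicate that the Euler factors at the primes dividing $N$ are removed. Then
\begin{equation}\label{product}
L(s,\chi_1\psi)L(s,\chi_2\psi)U_\psi(s)=\overline\chi_i(h)\chi_i(k)\,\zeta_N(s)L_N(s,\chi_4)\,U_{ij}(s)\prod_{p\mid k}u_p(s),
\end{equation}
where
\[
U_{ij}(s):=\sum_{m\mid N^\infty}\frac{\lambda(m)\vartheta_{ij}(m)}{m^s},\qquad
u_p(s):=1-\frac p{p-1}\Big(1-\frac1{p^s}\Big)\Big(1-\frac{\chi_4(p)}{p^s}\Big).
\]

We work on the circle $|s-1|=1/\log T$. We have $u_p(1)=\chi_4(p)/p$, and $u_p'\ll(\log p)/p$ on the enclosed disc. Hence
\[
\prod_{p\mid k}u_p(s)=\frac{\chi_4(k)}k\Big(1+O\Big(\frac P{\log T}\Big)\Big).
\]
By \eqref{Leibniz}, replacing $U_\psi$ by $V_\psi$ in \eqref{product} gives a sum of products, in each of which one factor is changed. Either $U_{ij}(s)$ becomes $O(1)$, or a single $u_p(s)$ becomes $O(p^{-1}\log^2p)$. So the terms with $V_\psi$ are $O(k^{-1}P^2\log T)$.

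On the same circle, $(L'/L)'(s,\chi_1\psi)$ equals $(s-1)^{-2}+O(P)$ for $i=1$, and is $O(P)$ for $i=2$. The two characters together therefore contribute
\[
\frac{\overline\chi_1(h)\chi_1(k)\chi_4(k)}k\Big(\frac{A_j}{(s-1)^3}+O(P\log^2T)\Big),\qquad A_j:=\frac{\phi(N)}NL_N(1,\chi_4)U_{1j}(1),
\]
to \eqref{decomp}. Integrating against $\Gamma(s)X^s$ round the circle, we find that the residue is
\[
\frac{\overline\chi_1(h)\chi_1(k)\chi_4(k)}k\cdot\frac{X\log^2T}2\Big(A_j+O\Big(\frac P{\log T}\Big)\Big).
\]
Multiplication by $\sqrt\alpha$ gives the stated formula.

Finally, let $\mathfrak g\ne0$ be the Gauss sum of $\chi_1$. Since $\chi_1$ is primitive, $\vartheta_{11}(m)=\overline\chi_1(m)\mathfrak g/\phi(q_1)$ for all $m$. Thus
\[
U_{11}(1)=\frac{\mathfrak g}{\phi(q_1)}\prod_{p\mid N}\Big(1-\frac{|\chi_1(p)|^2}p\Big)^{-1}\Big(1-\frac{\overline\chi_1(p)\chi_2(p)}p\Big)^{-1}\ne0,
\]
and so $A_1\ne0$.
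\end{proof}

Take $\alpha=h/(q_1k)$ in Lemma \ref{lem-CG}, so that $1/(N\alpha)=k/(q_2h)$. By Lemma \ref{lem-twist}, there are constants $C_1\ne0$ and $C_2$ such that, uniformly for $hk\mid\ell\Pi$,
\begin{equation}\label{first-moment}
\sum_\rho D_1'(\rho)w(\gamma)\Big(\frac{q_1k}h\Big)^{i\gamma}
=\frac{T\log^2T}{\sqrt{hk}}\,\overline\chi_1(h)\chi_1(k)\big\{C_1\chi_4(k)+C_2\chi_4(h)+o(1)\big\}.
\end{equation}
Since $\chi_4(\ell)=-1$, we can fix $d\in\{1,\ell\}$ with $C_3:=C_1+C_2\chi_4(d)\ne0$. This is the only purpose of the prime $\ell$.

\subsection{The resonator}

Define
\[
R(t):=\prod_{p\in\cP}\frac{2+\chi_1(p)p^{-it}}{\sqrt5},\qquad
W(t):=|R(t)|^2=\prod_{p\in\cP}\Big(1+\frac45\Re\big(\chi_1(p)p^{-it}\big)\Big).
\]
The weight $W$ enlarges the derivative belonging to $\chi$ by more than any power of $\log T$.

\begin{lem}\label{lem-lower}
For large $T$, we have $\sum_\rho|D'(\rho,\chi)|\,W(\gamma)e^{-|\gamma|/T}\ge T\exp(P^{2/5})$.
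\end{lem}

\begin{proof}
With $\omega(n)$ the number of prime factors of $n$,
\[
W(t)=\sum_{hk\mid\Pi}\Big(\frac25\Big)^{\omega(hk)}\chi_1(h)\overline\chi_1(k)\Big(\frac kh\Big)^{it}.
\]
Here $\chi_4(h)=\chi_4(k)=1$. Apply \eqref{first-moment} to each pair $(dh,k)$. The character values at $h$ and $k$ cancel, so the main terms all have the same argument. We obtain
\[
\sum_\rho D_1'(\rho)w(\gamma)\Big(\frac{q_1}d\Big)^{i\gamma}W(\gamma)
=\frac{\overline\chi_1(d)}{\sqrt d}\big(C_3+o(1)\big)\,T\log^2T\prod_{p\in\cP}\Big(1+\frac4{5\sqrt p}\Big).
\]
The lemma follows from \eqref{w-bound} and the bound $\sum_{p\in\cP}p^{-1/2}\gg\sqrt P/\log P$.
\end{proof}

Its effect on the other characters is much smaller. Below, $C$ denotes a constant depending only on $q$, not always the same.

\begin{lem}\label{lem-second}
Let $\psi\ne\chi_1,\chi_2$ be a non-principal primitive character of conductor dividing $[q,4]$. For $T_1\ge T$ and $|\sigma-\frac12|\le1/\log T_1$,
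\[
\int_{-2T_1}^{2T_1}\big(1+|L(\sigma+it,\psi)|^2\big)W(t)\,dt\ll T_1(\log T_1)^5\exp(C\log^4P).
\]
\end{lem}

\begin{proof}
We use the mean value theorem of Montgomery and Vaughan \cite{MVH}:
\begin{equation}\label{MVT}
\int_{-2T_1}^{2T_1}\Big|\sum_nb_nn^{-it}\Big|^2dt\ll\sum_n(T_1+n)|b_n|^2 .
\end{equation}
The coefficients of $R$ have square sum $1$, and they are supported on the divisors of $\Pi\le e^P$. So the integral of $W$ is $O(T_1)$.

Put $\eta=1/\log T_1$ and $M=T_1^{3/4}$. Let $\Gamma_\psi(s)=(r/\pi)^{s/2}\Gamma(\frac{s+\mathfrak a}2)$, where $r$ is the conductor of $\psi$ and $\mathfrak a\in\{0,1\}$ is its parity. The approximate functional equation \cite[Theorem 5.3]{IK} gives, in our range,
\[
|L(s,\psi)|\ll|\mathcal L(s)|+|\mathcal L(1-\overline s)|,\qquad\mathcal L(s):=\sum_n\frac{\psi(n)}{n^s}\mathcal V_s(n),
\]
where
\[
\mathcal V_s(n):=\frac1{2\pi i}\int_{(3)}\frac{\Gamma_\psi(s+z)}{\Gamma_\psi(s)}n^{-z}e^{z^2}\frac{dz}z .
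\]
By Stirling's formula, the quotient is $O(\tau^{\Re z/2}e^{\pi|z|/2})$ for $0\le\Re z\le3$. Taking $\Re z=1$ and $\Re z=3$, we get $\mathcal V_s(n)\ll\min(\sqrt{T_1}/n,(\sqrt{T_1}/n)^3)$.

Let $\Phi(x):=\frac1{2\pi i}\int_{(\eta)}x^{-z}e^{z^2}dz/z$. Moving the line shows that $\Phi(x)=1+O(x)$ and $\Phi(x)\ll\min(1,x^{-3})$. Inserting the factor $\Phi(n/M)$ into $\mathcal L(s)$ changes it by $O(T_1^{3/4}/M)=O(1)$. We do so, and then move the $z$-integral in $\mathcal V_s$ to $\Re z=2\eta$. With $L_M(s):=\sum_n\psi(n)\Phi(n/M)n^{-s}$, the result is
\begin{equation}\label{AFE}
|L(\sigma+it,\psi)|\ll1+\log T_1\sum_{\sigma'\in\{\sigma,1-\sigma\}}\int_{\mathbb R}|L_M(\sigma'+2\eta+iv+it)|\,e^{-v^2/2}dv .
\end{equation}

Fix $s_0=\sigma'+2\eta+iv$, so that $\Re s_0\ge\frac12+\eta$. Write $L_M(s_0+it)R(t)=\sum b_nn^{-it}$. Then $b_n\ll\Pi^{3/2}n^{-1/2}\min(1,(\Pi M/n)^3)$, and hence $\sum n|b_n|^2\ll\Pi^4M\ll T_1$.

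For $\Re s_1>\frac12$, let $\mathcal N(s_1)$ be the $\ell^2$ norm of the coefficients of the formal product $R(t)\sum_n\psi(n)n^{-s_1}n^{-it}$. The definition of $\Phi$ and Minkowski's inequality give
\begin{equation}\label{b-norm}
\Big(\sum_n|b_n|^2\Big)^{1/2}\ll\log T_1\int_{\mathbb R}\mathcal N(s_0+\eta+iv')\,e^{-v'^2}dv'.
\end{equation}
The coefficients in $\mathcal N(s_1)$ factor over the primes. For $|z|<1$,
\[
\frac1{2\pi}\int_0^{2\pi}\frac{1+\frac45\Re(\chi_1(p)e^{i\theta})}{|1-ze^{i\theta}|^2}\,d\theta=\frac{1+\frac45\Re(\overline\chi_1(p)z)}{1-|z|^2}.
\]
Applying Parseval's identity at each prime, with $z=\psi(p)p^{-s_1}$, we obtain
\[
\mathcal N(s_1)^2\le\zeta(2\Re s_1)\exp\Big(\frac45\Re\sum_{p\in\cP}\frac{\overline\chi_1(p)\psi(p)}{p^{s_1}}\Big).
\]

We detect the condition $p\equiv1 \bmod 4$ by $(1+\chi_4(p))/2$. Since $\psi\ne\chi_1,\chi_2$, both $\overline\chi_1\psi$ and $\overline\chi_1\chi_4\psi$ are non-principal modulo $[q,4]$. By $\GRH_q$, their sums over $p\le x$ are $O(\sqrt x\log x)$. The primes omitted from $\cP$ contribute $O(1)$. By partial summation, the sum over $\cP$ is $O(|s_1|\log^2P)$. Thus, for $\Re s_1\ge\frac12+\eta$,
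\[
\mathcal N(s_1)\ll(\log T_1)^{1/2}\exp(C|s_1|\log^2P).
\]
Insert this into \eqref{b-norm}, apply \eqref{MVT}, and use Minkowski's inequality in \eqref{AFE}. The Gaussian integrals over $v$ and $v'$ contribute $O(\exp(C\log^4P))$, and the lemma follows.
\end{proof}

\subsection{Completion of the proofs}\label{sec-finish}

\begin{proof}[Proof of Lemma \ref{lem-dominant}]
Let $T_1\ge T$ and $\eta=1/\log T_1$. Each factor of $W$ is at least $\frac15$, so $W'/W\ll\sum_{p\le P}\log p\ll P$. Hence $W(\gamma)\ll W(t)$ whenever $|t-\gamma|\le\eta$. Any point lies in $O(\log T_1)$ of the discs $|s-\rho|\le\eta$ with $|\gamma|\le T_1$. By \eqref{MVT}, it follows that $\sum_{|\gamma|\le T_1}W(\gamma)\ll T_1\log^2T_1$.

Let $\chi'\in\cX$ with $\chi'\ne\chi$. The primitive characters $\psi_1,\psi_2$ inducing $\chi'$ and $\chi'\chi_4$ satisfy the hypotheses of Lemma \ref{lem-second}. By Cauchy's formula,
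\[
|D'(\rho,\chi')|\ll\eta^{-3}\iint_{|s-\rho|\le\eta}\big(|L(s,\psi_1)|^2+|L(s,\psi_2)|^2\big)\,d\sigma\,dt .
\]
Multiplying by $W(\gamma)$ and summing, we get
\begin{equation}\label{upper}
\sum_{|\gamma|\le T_1}\Big(1+\sum_{\chi'\ne\chi}|D'(\rho,\chi')|\Big)W(\gamma)\ll T_1(\log T_1)^8\exp(C\log^4P).
\end{equation}

Suppose that the lemma is false. Then $|D'(\rho,\chi)|\ll_A(\log\tau)^A(1+\sum_{\chi'\ne\chi}|D'(\rho,\chi')|)$ for all $\rho$. Applying \eqref{upper} with $T_1=T,2T,4T,\dots$, we obtain
\[
\sum_\rho|D'(\rho,\chi)|\,W(\gamma)e^{-|\gamma|/T}\ll_A T(\log T)^{A+8}\exp(C\log^4P).
\]
Since $\log T=P^3$, this contradicts Lemma \ref{lem-lower} for large $T$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem-diverge}]
The set $\cX$ is closed under conjugation, and $|c(-\gamma,\overline\chi)|=|c(\gamma,\chi)|$. So it suffices to prove that $\sum_{\gamma<0}|c(\gamma,\chi)|$ diverges for every $\chi\in\cX$. Put
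\[
\mathcal M_\nu(T):=\sum_{\gamma<0}|D'(\rho,\chi)|^\nu e^{-|\gamma|/T}.
\]
By \eqref{first-moment} with $(h,k)=(d,1)$, and by \eqref{w-bound}, we have $\mathcal M_1(T)\gg T\log^2T$ for all large $T$.

Let $\eta=1/(2\log T)$. The fourth moment estimate \cite[Theorem 10.1]{Mo} gives
\[
\int_{-2T}^{2T}|L_j(\sigma+it)|^4dt\ll T\log^4T\qquad(|\sigma-\tfrac12|\le\eta,\ j=1,2).
\]
Also $|D'(\rho,\chi)|^2\ll\eta^{-4}\iint_{|s-\rho|\le\eta}(|L_1|^4+|L_2|^4)\,d\sigma\,dt$. Summing over the discs as before, we get $\sum_{|\gamma|\le T}|D'(\rho,\chi)|^2\ll T\log^8T$, and hence $\mathcal M_2(T)\ll T\log^8T$. By H\"older's inequality,
\[
\mathcal M_{1/2}(T)\ge\frac{\mathcal M_1(T)^{3/2}}{\mathcal M_2(T)^{1/2}}\gg\frac T{\log T}.
\]
Consequently, for a large fixed $T_0$,
\begin{equation}\label{infinite}
\int_{T_0}^\infty\frac{\mathcal M_{1/2}(T)}{T^2\sqrt{\log\log T}}\,dT=\infty .
\end{equation}
On the other hand, splitting the range at $T=\sqrt\tau$ shows that
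\[
\int_{T_0}^\infty\frac{e^{-|\gamma|/T}}{T^2\sqrt{\log\log T}}\,dT\ll\frac1{\tau\sqrt{\log\log\tau}}.
\]
By \eqref{c-size}, the integral in \eqref{infinite} is therefore $\ll\sum_{\gamma<0}|c(\gamma,\chi)|$. So this series diverges.
\end{proof}

\end{document}
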